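\documentclass[reqno]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\def\R{\mathbb{R}}

\begin{document}
\subjclass[2020]{35J70, 35R35, 35B40, 78A30, 81V05}
\keywords{Leading logarithm model, Nonlinear electrostatics, Flux confinement, Very degenerate elliptic equation, Free boundary}

\title[On the leading logarithm model]{On the shape of the bag and the static potential in the leading logarithm model of confinement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Adler's equation of nonlinear electrostatics
$$
-\mathrm{div}\big(\log_+|\nabla u|\,\nabla u\big)=Q(\delta_{x_+}-\delta_{x_-})\quad\mbox{in }\R^3,
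$$
which describes a heavy quark and an antiquark at distance $R=|x_+-x_-|$. The flux of the pair is confined to a bounded region, the bag. In 1984 Lehmann and Wu predicted, by a formal expansion, that for large $R$ the bag is an ellipsoid of width proportional to $\sqrt R$, and that the linear potential between the charges has a logarithmic correction. We prove both predictions with the exact constants. The rescaled bag converges in the Hausdorff distance, the flux converges at an explicit rate, and the renormalized energy equals
$$
QR+\frac{2Q^{3/2}}{3\sqrt\pi}\log R+\mathrm{const}+o(1).
$$
We also obtain the corresponding expansion of the force.
\end{abstract}

\maketitle

\section{Introduction}
In Maxwell's theory the field of two opposite charges spreads over the whole space, and a finite amount of work separates them completely. Quarks are expected to behave differently: their flux should be squeezed into a tube, with an energy proportional to its length. In \cite{A}, Adler proposed a classical model of this effect. It keeps the leading logarithm of the effective Yang-Mills Lagrangian \cite{Sav,PT} and leads to the system
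\begin{equation}\label{phys}
\mathrm{div}\,D=\varrho,\qquad E=-\nabla u,\qquad D=\frac b2\log_+\Big(\frac{|E|}{\kappa}\Big)E,
\end{equation}
where $b,\kappa>0$ are constants and $\log_+:=\max\{\log,0\}$. We divide $E$ by $\kappa$, and $D$ and $\varrho$ by $\kappa b/2$. For a pair of charges $\pm Q$, with $Q>0$, we get
\begin{equation}\label{P}
\mathrm{div}\,D=Q(\delta_{x_+}-\delta_{x_-}),\qquad D=-g(|\nabla u|)\frac{\nabla u}{|\nabla u|},\qquad g(s):=s\log_+s.
\end{equation}
We write $x=(y,z)\in\R^2\times\R$ and $r:=|y|$, and we place the charges at $x_+:=(0,-R/2)$ and $x_-:=(0,R/2)$, with $R\ge12$.

The equation says nothing about $u$ where $|\nabla u|\le1$, so the natural unknown is $D$. Let $f:[0,\infty)\to[1,\infty)$ be defined by $f(t)\log f(t)=t$. The energy density of the field is $\Phi(|D|)$, where
$$
\Phi(t):=\int_0^tf(\tau)\,d\tau=t+\frac{t^2}2+O(t^3)\quad\mbox{as }t\to0.
$$
As in the linear theory, a point charge has infinite self-energy. We therefore start from conducting balls $\overline B_\varepsilon(x_\pm)$, with $0<\varepsilon\le1$, and denote by $\Omega_\varepsilon$ the complement of their union.

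\begin{definition}
A field $D\in L^1(\Omega_\varepsilon;\R^3)$ is {\it admissible} if
\begin{equation}\label{adm}
\int_{\Omega_\varepsilon}D\cdot\nabla\varphi\,dx=Q(\varphi_--\varphi_+)
\end{equation}
for all $\varphi\in C_{\mathrm c}^\infty(\R^3)$ that take constant values $\varphi_\pm$ on $B_\varepsilon(x_\pm)$. The {\it static potential} is
$$
V_\varepsilon(R):=\min_{D\text{ admissible}}\int_{\Omega_\varepsilon}\Phi(|D|)\,dx-2S(\varepsilon),\qquad
S(\varepsilon):=\int_{\varepsilon<|x|<1}\Phi\Big(\frac Q{4\pi|x|^2}\Big)dx.
$$
\end{definition}

The minimizer $D_\varepsilon$ exists and is unique, see Lemma \ref{potential}. As $\varepsilon\to0$, $V_\varepsilon$ and $D_\varepsilon$ converge to limits $V_0$ and $D_0$, the static potential and the field of two {\it point} charges, see Lemma \ref{point}. For $\varepsilon\in[0,1]$ we call the support of $D_\varepsilon$ the {\it bag}. The field is axially symmetric and is described by the {\it flux function} $\psi(z,r)$, which is the flux through the part $\{|y|>r\}$ of the plane at height $z$.

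In \cite{A}, Adler proved that the potential grows at least linearly. Adler and Piran \cite{AP1,AP2} studied the equation for the flux function, showed that it degenerates on a free boundary enclosing the flux, and solved it numerically. Lehmann and Wu \cite{LW1,LW2} then derived a formal expansion for $R\to\infty$. Its leading terms are an ellipsoidal bag and a logarithmic correction to the linear potential; see also the review \cite{AP2}. To our knowledge, neither prediction has been proved.

Equations of the type \eqref{P} have since appeared in the theory of congested traffic \cite{BCS}, and their local regularity has been investigated, see e.g. \cite{SV,CF}. Profiles similar to that of Lehmann and Wu arise as self-similar solutions of first order mean field games \cite{CMP}. These works do not treat the limit $R\to\infty$ for \eqref{P}.

Our first result determines the bag and the distribution of the flux. Set
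\begin{equation}\label{const}
c_0:=4\sqrt{\frac Q\pi},\qquad A_0(z):=c_0\Big(\frac R4-\frac{z^2}R\Big),\qquad\gamma:=\frac{Qc_0}6=\frac{2Q^{3/2}}{3\sqrt\pi}.
\end{equation}

\begin{theorem}\label{shape}
There exist $R_0$ and $C$, depending only on $Q$, such that for all $R\ge R_0$ and $\varepsilon\in[0,1]$
\begin{itemize}
\item[$(i)$] the bag is contained in the ellipsoid $\{r^2\le A_0(z)+C\sqrt R\}$;
\item[$(ii)$] for a.e. $(z,r)$ outside the conductors with $|z|<R/2$,
$$
\bigg|\psi(z,r)-Q\Big(1-\frac{r^2}{A_0(z)}\Big)_+^2\bigg|\le\frac{CR^{4/5}}{A_0(z)}.
$$
\end{itemize}
In particular, as $R\to\infty$, the image of the bag under $(y,z)\mapsto(y/\sqrt R,z/R)$ converges in the Hausdorff distance to $\{|y|^2\le c_0(1/4-z^2)\}$.
\end{theorem}

Part $(i)$ says that no flux at all, however small, passes far from the predicted ellipsoid. The boundedness of the bag for fixed $R$ is the starting point of \cite{AP1}, and we do not claim it as new. Our second result concerns the energy.

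\begin{theorem}\label{energy}
For every $\varepsilon\in[0,1]$, the function $V_\varepsilon$ is increasing and concave, and there exists $C_\varepsilon\in\R$ such that
\begin{equation}\label{expansion}
V_\varepsilon(R)=QR+\gamma\log R+C_\varepsilon+o(1)\quad\mbox{as }R\to\infty.
\end{equation}
Moreover, both one-sided derivatives of $V_\varepsilon$ equal $Q+\gamma/R+o(1/R)$.
\end{theorem}

In the units of \eqref{phys}, the potential is
$$
\kappa QR+\frac23\,Q^{3/2}\Big(\frac{2\kappa}{\pi b}\Big)^{1/2}\log R+\mathrm{const}+o(1),
$$
and the central radius of the bag is asymptotic to $(2Q/\pi b\kappa)^{1/4}\sqrt R$.

The main obstacle to justifying the formal expansion is that it breaks down near the charges, while the equation degenerates on the unknown boundary of the bag. Our proof avoids both linearization and any regularity theory for the free boundary. We first show that the bag extends at most $O(\log^2R)$ behind the charges. We then turn the profile of Lehmann and Wu into exact barriers for $\psi$, by changing its flux and its width slightly and moving its tips to places where they play no role. Finally, we remove a thin slab from the middle of the bag. Together with the upper barrier, this shows that $V_\varepsilon(R)-QR-\gamma\log R$ is almost increasing, and hence that it has a limit.

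Section \ref{Sec2} contains the variational setting and a comparison principle for $\psi$. In Section \ref{Sec3} we prove the first bounds on the energy and on the bag, and we pass to point charges. Theorem \ref{shape} is proved in Section \ref{Sec4} and Theorem \ref{energy} in Section \ref{Sec5}.

\section{Preliminaries}\label{Sec2}
Unless otherwise stated, $C$, $c_1$ and the constants in $O(\cdot)$ depend only on $Q$. Since $f'=1/(1+\log f)$, the function $f$ is smooth, increasing and concave, with $f(0)=f'(0)=1$. Hence $\xi\mapsto\Phi(|\xi|)$ is strictly convex on $\R^3$ and, for $t\ge0$,
\begin{equation}\label{elem}
\begin{gathered}
c_1\min\{t,t^2\}\le\tfrac12\,t(f(t)-1)\le\Phi(t)-t\le\tfrac12\,t^2,\\
f(t)^2\le e^2+2t(f(t)-1).
\end{gathered}
\end{equation}
For the last inequality, note that $t\ge f(t)$ when $f(t)\ge e$. The function $G(s):=\int_0^sg$ is the Legendre transform of $\Phi$, that is,
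\begin{equation}\label{young}
st\le\Phi(t)+G(s)\quad\mbox{for all }s,t\ge0,\quad\mbox{with equality if }t=g(s).
\end{equation}
It satisfies the doubling inequality $G(2s)+sg(s)\le C(1+G(s))$.

We call {\it test function} any locally bounded $\varphi\in W^{1,1}_{\mathrm{loc}}(\R^3)$ that is constant on each conductor and has $G(|\nabla\varphi|)\in L^1_{\mathrm{loc}}$.

\begin{lemma}\label{potential}
For $\varepsilon\in(0,1]$ the minimizer $D=D_\varepsilon$ exists, is unique, and has compact support. There is a bounded test function $u$ with $D=-g(|\nabla u|)\nabla u/|\nabla u|$, and \eqref{adm} holds for all test functions.
\end{lemma}

\begin{proof}
Consider
$$
J(u):=\int_{\R^3}G(|\nabla u|)\,dx-Q(u_+-u_-)
$$
on the functions $u\in W^{1,1}_{\mathrm{loc}}(\R^3)$ with constant values $u_\pm$ on the conductors. The linear term is controlled by the $L^1$-norm of $\nabla u$ on a large ball, and $G$ is convex and superlinear. So the direct method gives a minimizer. By truncating it between $u_-$ and $u_+$, we may assume that it is bounded.

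Put $D:=-g(|\nabla u|)\nabla u/|\nabla u|$. By the doubling inequality we can differentiate $J$, and we obtain \eqref{adm} for all test functions that are constant near infinity. If $d$ is any $1$-Lipschitz function, then
\begin{equation}\label{sign}
D\cdot\nabla(u+d)<0<D\cdot\nabla(-u+d)\quad\mbox{a.e. in }\{D\neq0\},
\end{equation}
because $D\cdot\nabla u=-|D||\nabla u|$ and $|\nabla u|>1$ there. Take $\varphi:=\min\{(u+|x|-K)_+,k\}$, with $k>0$ and $K$ so large that $\varphi=0$ on the conductors. By \eqref{adm} and \eqref{sign}, $D=0$ a.e. in $\{u+|x|>K\}$. Thus $D$ has compact support, and \eqref{adm} extends to all test functions.

Let $D'$ be admissible with finite energy. Then \eqref{adm} holds for $D'$ with $\varphi=u$. Indeed, we can cut off $u$ at infinity since $D'\in L^1$ and $u\in L^\infty$, then dilate it slightly around $x_\pm$, and mollify; the integrals converge by \eqref{young} and the doubling inequality. By \eqref{young},
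$$
\int_{\Omega_\varepsilon}\Phi(|D'|)\,dx\ge-\int_{\Omega_\varepsilon}\big(D'\cdot\nabla u+G(|\nabla u|)\big)dx=-J(u),
$$
with equality for $D'=D$. Uniqueness follows from strict convexity.
\end{proof}

Let $\varepsilon\le\rho\le1$. The restriction of $D_\varepsilon$ to $\Omega_\rho$ is admissible for the radius $\rho$. Moreover, the flux through almost every sphere $\partial B_s(x_\pm)$, $\varepsilon<s<\rho$, is $\pm Q$. Jensen's inequality on these spheres gives
\begin{equation}\label{jensen}
V_\rho(R)+2S(\rho)\le\int_{\Omega_\rho}\Phi(|D_\varepsilon|)\,dx\le V_\varepsilon(R)+2S(\rho).
\end{equation}

We now introduce the flux function, as in \cite{AP1}. By uniqueness, $D$ is invariant under the orthogonal maps that fix the $z$-axis, so it has only two components $D_z$ and $D_r$. The meridian section $M_\varepsilon$ of $\Omega_\varepsilon$ is the half-plane $\{r>0\}$ with two half-discs removed, and it is simply connected. Hence there is $\psi\in W^{1,1}(M_\varepsilon)$, with bounded support, such that
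\begin{equation}\label{stream}
D_z=-\frac{\partial_r\psi}{2\pi r},\qquad D_r=\frac{\partial_z\psi}{2\pi r}.
\end{equation}

For any $\chi\in W^{1,1}(M_\varepsilon)$ with bounded support, denote by $D^\chi$ the field associated with $\chi$ by \eqref{stream}, and by $\mathcal E(\chi)$ its energy. If $\varphi$ is as in \eqref{adm} and axially symmetric, an integration by parts gives $\int D^\chi\cdot\nabla\varphi\,dx=\int\chi(z,0)\,\partial_z\varphi(0,z)\,dz$. Therefore $D^\chi$ is admissible if and only if the trace of $\chi$ on the axis is $Q$ between the conductors and $0$ beyond them.

Thus $\psi$ is the unique minimizer of $\mathcal E$ under this boundary condition. Reflection and truncation show that
\begin{equation}\label{range}
\psi(-z,r)=\psi(z,r)\quad\mbox{and}\quad0\le\psi\le Q.
\end{equation}

The next lemma uses a classical device, namely cutting a minimizer with a competitor and invoking uniqueness. For its use in nonlinear electrostatics, see \cite{BS,BCF}.

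\begin{lemma}\label{comparison}
Let $\Sigma:=\{|z|<Z,\ r>0\}$. Let $\chi$ be a Lipschitz function on $\overline\Sigma$ with bounded support and with $D^\chi$ bounded. Let $E=(E_z,E_r)$ be locally Lipschitz on $\overline\Sigma$, with
$$
E=f(|D^\chi|)\frac{D^\chi}{|D^\chi|}\ \mbox{ where }D^\chi\neq0,\qquad|E|\le1\ \mbox{ elsewhere},
$$
and set $\omega:=\partial_zE_r-\partial_rE_z$. Fix a sign and suppose that $\phi:=(\pm(\psi-\chi))_+$ has zero trace on the boundary of $\Sigma\cap M_\varepsilon$. If $\pm\omega\le0$ a.e. in $\{\phi>0\}$, then $\phi=0$.
\end{lemma}

\begin{proof}
Extend $\phi$ by zero. The function $\psi\mp\phi$ satisfies the same boundary condition as $\psi$, and it equals $\chi$ in $\{\phi>0\}$. Since $E$ is a subgradient of $\Phi(|\cdot|)$ at $D^\chi$,
$$
\begin{aligned}
\mathcal E(\psi)-\mathcal E(\psi\mp\phi)&\ge\pm\int E\cdot D^\phi\,dx=\pm\iint(E_r\,\partial_z\phi-E_z\,\partial_r\phi)\,dz\,dr\\
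&=\mp\iint\omega\,\phi\,dz\,dr\ge0.
\end{aligned}
$$
So $\psi\mp\phi$ is also a minimizer, and $\phi=0$.
\end{proof}

\section{Confinement of the flux}\label{Sec3}
All our competitors and barriers come from the profile found in \cite{LW1}. For $q,c,\ell>0$ and $|z|<\ell$, let
\begin{equation}\label{profile}
A(z):=\frac{c(\ell^2-z^2)}{2\ell},\qquad\chi(z,r):=q\Big(1-\frac{r^2}{A(z)}\Big)_+^2.
\end{equation}
Then $|A'|\le c$ and $2AA''-A'^2=-c^2$. The associated field is $(D_z^\chi,D_r^\chi)=m\,(1,v)$, where
\begin{equation}\label{mv}
m:=\frac{2q}{\pi A}\Big(1-\frac{r^2}A\Big)_+,\qquad v:=\frac{rA'}{2A}.
\end{equation}
Integrating over a plane of constant $z$, we find
\begin{equation}\label{moments}
\int m\,dy=q,\qquad\int mv^2\,dy=\frac{qA'^2}{12A},\qquad\int m^2\,dy=\frac{4q^2}{3\pi A}.
\end{equation}

\begin{lemma}\label{upper}
For all $\varepsilon\in(0,1]$ and $R\ge12$, we have $V_\varepsilon(R)\le QR+\gamma\log R+C$.
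\end{lemma}

\begin{proof}
We build a competitor that is even in $z$. Let $Z:=R/2-2$. For $|z|\le Z$ we use \eqref{profile} with $q=Q$, $c=c_0$, and $\ell>Z$ determined by $A(Z)=1$. Then $1/c_0<\ell-Z<2/c_0$. By \eqref{elem},
$$
\Phi(|D^\chi|)\le m+\tfrac12\big(mv^2+m^2+m^2v^2\big).
$$
Since $4Q^2/3\pi=Qc_0^2/12$, it follows from \eqref{moments} that the energy in this region is at most
$$
\int_{-Z}^Z\Big(Q+\frac{Qc_0^2}{12A}+\frac C{A^2}\Big)dz\le QR+\frac{Qc_0}6\log\frac{\ell+Z}{\ell-Z}+C.
$$

For $z\le-Z$, write $t:=z+R/2$ and $\rho:=|x-x_+|$, and use
$$
\zeta(\rho)\,\frac Q2\Big(1+\frac t\rho\Big)+(1-\zeta(\rho))\,\theta(t)\,Q(1-r^2)_+^2.
$$
Here $\zeta$ and $\theta$ are fixed smooth functions, with $\zeta=1$ for $\rho\le1$, $\zeta=0$ for $\rho\ge3/2$, $\theta=0$ for $t\le-1/2$, and $\theta=1$ for $t\ge1/2$. This function has the right trace on the axis and matches $\chi$ at $t=2$. In $B_1(x_+)$ it generates the Coulomb field. Outside $B_1(x_+)$ its gradient is $O(r)$ and its support is a fixed bounded set. Its energy is therefore at most $S(\varepsilon)+C$.
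\end{proof}

\begin{proposition}\label{rough}
For all $\varepsilon\in(0,1]$ and $R\ge12$,
\begin{equation}\label{excess}
\int_{\Omega_1}\big(\Phi(|D|)-|D|\big)dx\le C\log R,
\end{equation}
and the bag is contained in $\{|x-x_+|+|x-x_-|\le R+C\log^2R\}$.
\end{proposition}

\begin{proof}
{\it Step 1: Integral bounds.} By Lemma \ref{upper} and \eqref{jensen}, the energy in $\Omega_1$ is at most $QR+C\log R$. The flux through almost every plane with $|z|<R/2-1$ is $Q$, so $\int_{\Omega_1}|D|\,dx\ge Q(R-2)$. This proves \eqref{excess}.

Recall that $|\nabla u|=f(|D|)$ where $D\neq0$, and that $|\nabla u|\le1$ elsewhere. Let $T_\pm:=\{1<|x-x_\pm|<5\}$. From \eqref{elem} and \eqref{excess} we get
\begin{equation}\label{int}
\begin{gathered}
\int_{\Omega_1}|D||\nabla u|\,dx=QR+O(\log R),\\
\int_{T_\pm}\big(|\nabla u|^2+|D||\nabla u|+|D|\big)dx\le C\log R.
\end{gathered}
\end{equation}

{\it Step 2: Oscillation of $u$ around the charges.} Let $k_\pm$ be the mean of $u$ on $T_\pm$. We claim that
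\begin{equation}\label{osc}
|u-k_\pm|\le C\log R\quad\mbox{a.e. in }T'_\pm:=\{2<|x-x_\pm|<4\}.
\end{equation}
We use De Giorgi's iteration. Let $\eta\in C^\infty_{\mathrm c}(T_\pm)$, $0\le\eta\le1$, and test \eqref{adm} with $\eta^4(u-k)_+$. Since $g$ is nondecreasing, $g(s)\sigma\le g(s)s+g(\sigma)\sigma\le g(s)s+\sigma^3$. We apply this with $s=|\nabla u|$ and $\sigma=8(u-k)_+|\nabla\eta|/\eta$. Using also $s^2\le e^2+g(s)s$, we obtain
$$
\int|\nabla(\eta^2(u-k)_+)|^2dx\le C\big(1+\|\nabla\eta\|^3_\infty\big)\int_{\{u>k\}\cap\,\mathrm{supp}\,\eta}\big((u-k)^3+1\big)dx.
$$
For $H\ge1$, put
$$
h_j:=k_\pm+H(1-2^{-j}),\qquad Y_j:=\int_{T^j}(u-h_j)_+^3\,dx,
$$
where $T^j:=\{2-2^{-j}<|x-x_\pm|<4+2^{-j}\}$. The set $\{u>h_{j+1}\}\cap T^j$ has measure at most $8^{j+1}H^{-3}Y_j$. The inequalities of H\"older and Sobolev then give
$$
Y_{j+1}\le C^{j+1}\,Y_j^{3/2}\big(H^{-3}Y_j\big)^{1/2}=C^{j+1}H^{-3/2}\,Y_j^2.
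$$
Hence $Y_j\to0$ if $H=C(1+Y_0^{2/3})$ with $C$ large. By the Sobolev-Poincar\'e inequality and \eqref{int}, $Y_0^{2/3}\le C\|\nabla u\|^2_{L^2(T_\pm)}\le C\log R$. The same argument applies to $-u$, and \eqref{osc} follows.

{\it Step 3: The potential drop.} Let $\eta_\pm$ be cut-off functions equal to $1$ on $B_2(x_\pm)$ and supported in $B_3(x_\pm)$. We test \eqref{adm} with $u-\eta_+(u-k_+)-\eta_-(u-k_-)$ and find
$$
Q(k_+-k_-)=\int(1-\eta_+-\eta_-)|D||\nabla u|\,dx+\sum_\pm\int(u-k_\pm)\,D\cdot\nabla\eta_\pm\,dx.
$$
By \eqref{int} and \eqref{osc},
\begin{equation}\label{drop}
k_+-k_-=R+O(\log^2R).
\end{equation}

{\it Step 4: The support.} Let $L:=C\log^2R$ with $C$ large. By \eqref{osc} and \eqref{drop}, both functions
$$
\big(u+|x-x_+|-k_+-L\big)_+\quad\mbox{and}\quad\big(-u+|x-x_-|+k_--L\big)_+
$$
vanish on $T'_+\cup T'_-$. We redefine them as zero in $B_3(x_+)\cup B_3(x_-)$ and use them in \eqref{adm}. By \eqref{sign}, at almost every point outside these balls where $D\neq0$,
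$$
u+|x-x_+|\le k_++L\quad\mbox{and}\quad-u+|x-x_-|\le-k_-+L.
$$
Adding the two inequalities and using \eqref{drop} concludes the proof.
\end{proof}

\begin{lemma}\label{point}
As $\varepsilon$ decreases to $0$, $V_\varepsilon(R)$ converges monotonically to a finite limit $V_0(R)$. Moreover, there is a field $D_0$ such that $D_\varepsilon\rightharpoonup D_0$ in $L^1(\Omega_\rho)$ for every $\rho\in(0,1]$.
\end{lemma}

\begin{proof}
The first statement follows from \eqref{jensen} and Lemma \ref{upper}. By \eqref{jensen}, Proposition \ref{rough} and the superlinearity of $\Phi$, the fields $D_\varepsilon$ are weakly precompact in each $L^1(\Omega_\rho)$.

Let $D'$ and $D''$ be two limit points. Both are admissible for every radius $\rho$, and their energies in $\Omega_\rho$ are at most $V_0+2S(\rho)$. Their average has energy at least $V_\rho+2S(\rho)$. Hence
$$
\int_{\Omega_\rho}\bigg(\frac{\Phi(|D'|)+\Phi(|D''|)}2-\Phi\Big(\Big|\frac{D'+D''}2\Big|\Big)\bigg)dx\le V_0(R)-V_\rho(R).
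$$
Letting $\rho\to0$, we get $D'=D''$ by strict convexity.
\end{proof}

\section{The shape of the bag}\label{Sec4}
We first compute how far the profile \eqref{profile} is from being a solution. With $m$ and $v$ as in \eqref{mv}, put
\begin{equation}\label{E}
w:=\sqrt{1+v^2},\qquad E:=\frac{f(mw)}w\,(1,v).
\end{equation}
On each strip $|z|\le Z<\ell$, this field is as required in Lemma \ref{comparison}. Outside the support of $\chi$, it is the unit tangent to the ellipses $r^2/A(z)=\mathrm{const}$.

\begin{lemma}\label{curl}
Let $q\in[Q/2,2Q]$ and $c\in[c_0/2,2c_0]$. Where $r^2>A$ we have $\omega<0$. Where $r^2<A$ and $A\ge1$ we have
\begin{equation}\label{omega}
\omega=\frac r{A^2}\Big(\frac{4q}\pi-\frac{c^2}4+O\Big(\frac1A\Big)\Big).
\end{equation}
\end{lemma}

\begin{proof}
Differentiating \eqref{E}, we obtain
\begin{equation}\label{omega2}
\omega=\frac{f(mw)}{w^3}\,(\partial_zv+v\,\partial_rv)+\frac{f'(mw)}w\,(v\,\partial_z-\partial_r)(mw).
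\end{equation}
Moreover,
$$
\partial_zv+v\,\partial_rv=\frac{r(2AA''-A'^2)}{4A^2}=-\frac{c^2r}{4A^2}.
$$
For $r^2>A$ the second term in \eqref{omega2} vanishes, so $\omega<0$.

Now let $r^2<A$ and $A\ge1$. Then $m$ and $v^2$ are $O(1/A)$, so each of $w$, $f(mw)$ and $f'(mw)$ equals $1+O(1/A)$. Furthermore,
$$
\begin{gathered}
\partial_rm=-\frac{4qr}{\pi A^2},\qquad\partial_zm=O(A^{-2}),\\
v=O(r/A),\qquad\partial_rv=O(1/A),\qquad\partial_zv=O(r/A^2).
\end{gathered}
$$
Therefore
$$
(v\,\partial_z-\partial_r)(mw)=w\,(v\,\partial_zm-\partial_rm)+\frac{mv}w\,(v\,\partial_zv-\partial_rv)=\frac{4qr}{\pi A^2}+O\Big(\frac r{A^3}\Big),
$$
and \eqref{omega} follows.
\end{proof}

For $0<\delta\le Q/4$, let $A^\pm$ and $\chi^\pm$ be given by \eqref{profile} with
\begin{equation}\label{choice}
q=Q\pm\delta,\qquad c=4\sqrt{\frac{Q\pm2\delta}\pi},\qquad\mbox{so that}\quad\frac{4q}\pi-\frac{c^2}4=\mp\frac{4\delta}\pi.
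\end{equation}
By Lemma \ref{curl}, there is $K=K(Q)\ge3Q$ such that, whatever the value of $\ell$,
\begin{equation}\label{barrier}
\begin{aligned}
\omega&\le0\ \mbox{ for }\chi^+\quad\mbox{a.e. in }\{A^+\ge K/\delta\},\\
\omega&\ge0\ \mbox{ for }\chi^-\quad\mbox{a.e. in }\{A^-\ge K/\delta\}\cap\{\chi^->0\}.
\end{aligned}
\end{equation}

\begin{proof}[$\bullet$ Proof of Theorem \ref{shape}]
We take $R$ large, depending only on $Q$. Until the last step we assume $\varepsilon>0$.

{\it Step 1: The upper barrier.} Choose
$$
\delta:=R^{-1/2},\qquad\Lambda:=\frac{2K}{c_0\delta},\qquad Z:=\frac R2+\Lambda,\qquad\ell:=\frac R2+2\Lambda.
$$
For $|z|\le Z$ we have $A^+(z)\ge c_0\Lambda/2=K/\delta$. Since $\Lambda$ has order $\sqrt R$, Proposition \ref{rough} gives $\psi=0$ for $|z|\ge Z-1$. For $|z|\le Z$ and $r\le1$, \eqref{range} and $K\ge3Q$ give
$$
\chi^+\ge(Q+\delta)\Big(1-\frac{2\delta}K\Big)\ge Q\ge\psi.
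$$
Thus $(\psi-\chi^+)_+$ has zero trace on the axis, on the conductors and on the lines $z=\pm Z$. By \eqref{barrier} and Lemma \ref{comparison},
\begin{equation}\label{up}
\psi\le\chi^+\quad\mbox{for }|z|\le Z.
\end{equation}
Since $c=c_0+O(R^{-1/2})$ and $\ell=R/2+O(\sqrt R)$, we also have
\begin{equation}\label{Aplus}
|A^+(z)-A_0(z)|\le C\sqrt R\quad\mbox{for }|z|\le Z.
\end{equation}
As $\psi\ge0$, this proves $(i)$.

{\it Step 2: The lower barrier.} Now choose $\delta:=R^{-1/5}$. By \eqref{excess}, there is
$$
z_1\in\big(R/2-2R^{4/5},\,R/2-R^{4/5}\big)
$$
such that
$$
X:=\int_{\{z=z_1\}}\big(\Phi(|D|)-|D|\big)dy\le CR^{-4/5}\log R.
$$
We may also require that $\psi(z_1,\cdot)$ is the trace of $\psi$, that it is absolutely continuous, and that \eqref{stream} and $\psi(z_1,0)=Q$ hold on this line. Define $\ell>z_1$ by $A^-(z_1)=K/\delta$. Then $\ell-z_1=O(R^{1/5})$, and $A^-\ge K/\delta$ for $|z|\le z_1$.

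For $r^2\le K/\delta$, \eqref{elem} and the Cauchy-Schwarz inequality give
$$
\begin{aligned}
Q-\psi(z_1,r)&\le\int_{\{z=z_1,\ |y|\le r\}}|D|\,dy\\
&\le C\big(\sqrt{X/\delta}+X\big)\le CR^{-3/10}\sqrt{\log R}\le\delta.
\end{aligned}
$$
So $\psi(z_1,r)\ge Q-\delta\ge\chi^-(z_1,r)$ for these $r$. For larger $r$ we have $\chi^-(z_1,r)=0\le\psi(z_1,r)$. The same holds at $-z_1$ by \eqref{range}, and $\chi^-<Q=\psi$ on the axis. By \eqref{barrier} and Lemma \ref{comparison},
\begin{equation}\label{low}
\psi\ge\chi^-\quad\mbox{and}\quad|A^-(z)-A_0(z)|\le CR^{4/5}\quad\mbox{for }|z|\le z_1,
\end{equation}
where the second bound follows from $c=c_0+O(R^{-1/5})$ and $\ell=R/2+O(R^{4/5})$.

{\it Step 3: Proof of $(ii)$.} If $C'$ is large and $A_0(z)\ge C'R^{4/5}$, then $|z|\le z_1$ and $A^\pm(z)\ge A_0(z)/2$. The derivative of $A\mapsto(1-r^2/A)_+^2$ lies between $0$ and $1/(2A)$, and $R^{-1/5}\le CR^{4/5}/A_0(z)$. So at these points $(ii)$ follows from \eqref{up}--\eqref{low}. At the remaining points it follows from \eqref{range}.

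{\it Step 4: Point charges and convergence of the bag.} The bounds $(i)$ and $(ii)$ do not depend on $\varepsilon$, and $\psi$ depends linearly on $D$. By Lemma \ref{point}, they hold for $\varepsilon=0$ as well.

By $(i)$, the rescaled bag eventually lies in any given neighborhood of the limit ellipsoid. Conversely, suppose that a ball compactly contained in the interior of this ellipsoid misses the rescaled bag along a sequence $R\to\infty$. Then the rescaled flux functions are constant on a fixed open subset of the meridian section of the ellipsoid. This contradicts $(ii)$, because the limit profile is strictly decreasing in $r$ there.
\end{proof}

\section{The static potential}\label{Sec5}
The concavity of $V_\varepsilon$ comes from a reflection, in the spirit of the argument of Bachas \cite{Ba} for gauge theories. The same reflection gives a lower bound for the force.

\begin{proof}[$\bullet$ Proof of Theorem \ref{energy}]
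In the first two steps we assume $\varepsilon>0$. The inequalities obtained there for $V_\varepsilon$ are uniform in $\varepsilon$, so they hold for $V_0$ too.

{\it Step 1: Removing and inserting a slab.} Let $0<h\le1$ with $R-h\ge12$, and let $I(h)$ be the energy of $D$ in $\{|z|<h/2\}$. The functions $\psi(|z|+h/2,r)$ and $\psi(|z|-h/2,r)$ are competitors for the distances $R-h$ and $R+h$. Since $\psi$ is even in $z$,
\begin{equation}\label{slab}
V_\varepsilon(R-h)\le V_\varepsilon(R)-I(h),\qquad V_\varepsilon(R+h)\le V_\varepsilon(R)+I(h).
\end{equation}
As $I(h)\ge Qh$, the function $V_\varepsilon$ is increasing. Adding the two inequalities shows that it is locally midpoint concave. Hence it is concave.

{\it Step 2: The energy of a central section.} Let $R\ge R_0$ and $|z|<1/2$, and let $\delta=R^{-1/2}$, $A=A^+(z)$ and $\chi^+$ be as in \eqref{up}. By \eqref{Aplus}, $A=c_0R/4+O(\sqrt R)$. Put
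$$
\mu(r):=\frac{2Q}{\pi A}\Big(1-\frac{r^2}A\Big)_+.
$$
By \eqref{young} and the bound $G(1+\mu)\le\mu^2/2+\mu^3/6$,
$$
\Phi(|D|)\ge D_z+\mu D_z-\frac{\mu^2}2-\frac{\mu^3}6.
$$
Since $\mu'\le0$ and $\psi\le\chi^+$, for a.e. $z$ we have
$$
\begin{aligned}
\int\mu D_z\,dy&=Q\mu(0)+\int_0^\infty\psi\,\mu'\,dr\ge Q\mu(0)+\int_0^\infty\chi^+\mu'\,dr\\
&=\mu(0)\Big(Q-\frac{Q+\delta}3\Big)=\frac{4Q^2}{3\pi A}-\frac{2Q\delta}{3\pi A}.
\end{aligned}
$$
Moreover, $\int D_z\,dy=Q$, $\int\mu^2dy=4Q^2/(3\pi A)$ by \eqref{moments}, and $\int\mu^3dy=O(A^{-2})$. Therefore
$$
\int\Phi(|D|)\,dy\ge Q+\frac{2Q^2}{3\pi A}-CR^{-3/2}\ge Q+\frac\gamma R-CR^{-3/2},
$$
where we used $8Q^2/(3\pi c_0)=\gamma$. Integrating in $z$ and using \eqref{slab}, we get
\begin{equation}\label{force}
V_\varepsilon(R)-V_\varepsilon(R-h)\ge h\Big(Q+\frac\gamma R-CR^{-3/2}\Big)\quad\mbox{for }0<h\le1.
\end{equation}

{\it Step 3: The expansion.} Let $\varepsilon\in[0,1]$. By \eqref{force}, if $C'$ is large, the function
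$$
R\mapsto V_\varepsilon(R)-QR-\gamma\log R-C'R^{-1/2}
$$
is nondecreasing for $R\ge R_0$. By Lemma \ref{upper} it is bounded from above. It therefore has a finite limit $C_\varepsilon$, which proves \eqref{expansion}.

{\it Step 4: The force.} Let $F(R)$ be either one-sided derivative of $V_\varepsilon$, and fix $\lambda>1$. By concavity,
$$
\frac{V_\varepsilon(\lambda R)-V_\varepsilon(R)}{(\lambda-1)R}\le F(R)\le\frac{V_\varepsilon(R)-V_\varepsilon(R/\lambda)}{(1-1/\lambda)R}.
$$
Together with \eqref{expansion}, this gives
$$
\frac{\gamma\log\lambda}{\lambda-1}\le\liminf_{R\to\infty}R\,(F(R)-Q)\le\limsup_{R\to\infty}R\,(F(R)-Q)\le\frac{\gamma\log\lambda}{1-1/\lambda}.
$$
We conclude by letting $\lambda\to1$.
\end{proof}

\begin{remark}
The logarithmic term does not depend on the shape of the conductors. Indeed, the minimal energy does not increase when the conductors are enlarged. So for any compact conductors $K_\pm$ with $\overline B_\varepsilon(x_\pm)\subset K_\pm\subset\overline B_1(x_\pm)$, it lies between $V_1(R)$ and $V_\varepsilon(R)+2S(\varepsilon)$. By Theorem \ref{energy}, it equals $QR+\gamma\log R$ up to an error bounded in terms of $Q$ and $\varepsilon$.
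\end{remark}

\begin{thebibliography}{99}

\bibitem{A} S.~L. Adler, Effective-action approach to mean-field non-Abelian statics, and a model for bag formation, {\it Phys. Rev. D} 23 (1981), 2905--2915.

\bibitem{AP1} S.~L. Adler and T. Piran, Flux confinement in the leading logarithm model, {\it Phys. Lett. B} 113 (1982), 405--410.

\bibitem{AP2} S.~L. Adler and T. Piran, Relaxation methods for gauge field equilibrium equations, {\it Rev. Mod. Phys.} 56 (1984), 1--40.

\bibitem{Ba} C. Bachas, Concavity of the quarkonium potential, {\it Phys. Rev. D} 33 (1986), 2723--2725.

\bibitem{BS} R. Bartnik and L. Simon, Spacelike hypersurfaces with prescribed boundary values and mean curvature, {\it Comm. Math. Phys.} 87 (1982), 131--152.

\bibitem{BCF} D. Bonheure, F. Colasuonno and J. F\"oldes, On the Born-Infeld equation for electrostatic fields with a superposition of point charges, {\it Ann. Mat. Pura Appl.} 198 (2019), 749--772.

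\bibitem{BCS} L. Brasco, G. Carlier and F. Santambrogio, Congested traffic dynamics, weak flows and very degenerate elliptic equations, {\it J. Math. Pures Appl.} 93 (2010), 652--671.

\bibitem{CMP} P. Cardaliaguet, S. Munoz and A. Porretta, Free boundary regularity and support propagation in mean field games and optimal transport, {\it J. Math. Pures Appl.} 190 (2024).

\bibitem{CF} M. Colombo and A. Figalli, Regularity results for very degenerate elliptic equations, {\it J. Math. Pures Appl.} 101 (2014), 94--117.

\bibitem{LW1} H. Lehmann and T.~T. Wu, Classical models of confinement, {\it Nuclear Phys. B} 237 (1984), 205--225.

\bibitem{LW2} H. Lehmann and T.~T. Wu, Classical models of confinement II, {\it Comm. Math. Phys.} 97 (1985), 161--185.

\bibitem{PT} H. Pagels and E. Tomboulis, Vacuum of the quantum Yang-Mills theory and magnetostatics, {\it Nuclear Phys. B} 143 (1978), 485--502.

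\bibitem{SV} F. Santambrogio and V. Vespri, Continuity in two dimensions for a very degenerate elliptic equation, {\it Nonlinear Anal.} 73 (2010), 3832--3841.

\bibitem{Sav} G.~K. Savvidy, Infrared instability of the vacuum state of gauge theories and asymptotic freedom, {\it Phys. Lett. B} 71 (1977), 133--134.

\end{thebibliography}

\end{document}
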